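# Selection of Planar Streamer Fronts from Localized Seeds

Claude

*Autonomous unpublished manuscript*

## Abstract

A small ionization seed in a strong electric field grows into a screened plasma bounded by two ionization fronts. Ebert, van Saarloos and Caroli conjectured that the negative front approaches the uniformly translating solution with the linear marginal stability velocity $v^*$. We prove this for an explicit range of the field $E^+$ and the electron diffusion constant $D$, for seeds of any shape and amplitude. The method is a comparison principle for the numbers of electrons and ions ahead of a given point, which requires no control of the plasma behind the front. For the Townsend ionization function, the front lies at $v^*t-(3/2\Lambda^*)\ln t+O(1)$ whenever $v^*>5D$, where $\Lambda^*$ is the decay rate of the leading edge. This includes all $D\le0.3$, $|E^+|\ge1$. In a smaller range, which includes $D\le0.1$, $|E^+|\ge1$, the field and both densities converge to a single front profile. For positive fronts, the prediction of linear marginal stability at large $D$ is false: for sufficiently large $D$ no front with that velocity exists.

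## I. Introduction

The minimal streamer model describes breakdown of a non-attaching gas by impact ionization, electron drift and diffusion, and electrostatic screening. Its planar fronts form a family parametrized by the velocity. An interface description of streamers therefore has to know which member grows out of a localized seed.

Ebert, van Saarloos and Caroli [1] recognized this as a problem of front propagation into an unstable state. For negative streamer fronts (NSF) they predicted the velocity
$$v^*=|E^+|+2\sqrt{Df(|E^+|)},$$
where $f$ is the ionization function. For $D>0$ they stated this as a conjecture and tested it numerically. Ebert and van Saarloos [2] derived the algebraic relaxation of such "pulled" fronts by matched asymptotics and checked it on the streamer equations. Later work treated the transverse instability of the pulled front [3], a Burgers reduction for $D=0$ and a formal Fisher boundary layer for small $D$ [4], and a bound on the ionization behind a uniformly translating front [5]. We know of no proof that a seed with $D>0$ produces a front of velocity $v^*$.

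Rigorous selection results exist for other equations. For the Fisher–KPP equation, the velocity, the logarithmic delay and the limiting profile are all known [6–9]. There are extensions to the Burgers–FKPP equation [10] and, for the delay, to nonlocal competition [11]. Avery and Scheel, and Avery for systems [12], proved selection without a comparison principle. They assume a parabolic system, a spectrally stable front with a strictly stable state behind it, and initial data close to that front. In the streamer model the ions do not diffuse, the screened states form a neutral continuum, and a seed is far from any front.

Our results, stated precisely in Section II, are the following.

*(a)* For every $D>0$ the solution exists for all times, and the positive streamer front (PSF) from a steep seed advances at a velocity at most proportional to $D$.

*(b)* Under one explicit inequality between $D$ and $v^*$, every localized seed produces an NSF with velocity $v^*$ and the logarithmic delay predicted in [2].

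*(c)* For smaller $D$, including the nitrogen example $D=0.1$, $E^+=-1$ of [1], the NSF converges to one profile that is independent of the seed.

*(d)* At large $D$ there is no PSF with the linear marginal stability velocity, contrary to the prediction of [1].

Several of our tools are borrowed. Integrated densities are familiar from chemotaxis [13], and barriers that diverge at a finite distance go back to Keller and Osserman [14]. We treat the leading edge as a Dirichlet problem as in [8], and match it to the front on an intermediate scale as in [9]. The new step is to close inequalities for the pair of integrated densities, first for the solution and then for its distance from the front.

Section II defines the model and states the results. Section III gives the comparison principle, and Section IV uses it to locate the NSF. Section V treats uniformly translating fronts, and Section VI proves convergence. Section VII lists what remains open. Global existence is proved in an appendix.

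## II. The Model and the Results

### A. The one-dimensional streamer equations

We use the dimensionless units of [1]. Let $\sigma$ and $\rho$ be the electron and ion densities, and let $u=-E$ be the electron drift velocity. The field far ahead is held at $E^+=-a<0$, so the NSF moves to the right. The equations are
$$\sigma_t+(u\sigma)_x=D\sigma_{xx}+\sigma f(|u|),\qquad \rho_t=\sigma f(|u|),\qquad u_x=\sigma-\rho, \tag{2.1}$$
with $u(+\infty,t)=a$. They imply $u_t=-u\sigma+D\sigma_x$.

We assume that $f(|u|)$ is smooth in $u$ and that
$$f(0)=0,\qquad 0\le f'\le L,\qquad f_a\equiv f(a)>0 .$$
The Townsend function $f(u)=ue^{-1/u}$ has $L=1$. We abbreviate
$$\lambda=\Lambda^*=\sqrt{f_a/D},\qquad \mu=D\lambda,\qquad v=v^*=a+2\mu,\qquad r=\frac{3}{2\lambda},$$
so that $f_a=\lambda\mu$. We write $y_+=\max(y,0)$, and $c,C$ denote positive constants.

A *localized seed* is a pair of smooth initial densities $\sigma_0,\rho_0\ge0$ with bounded derivatives such that
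$$\int\sigma_0=\int\rho_0>0,\qquad \sigma_0+\rho_0\le Ce^{-\lambda'|x|}\quad\text{for some }\lambda'>\lambda .$$
Gaussian and compactly supported seeds of any size qualify.

Our basic variables are the numbers of electrons and ions ahead of $x$,
$$N(x,t)=\int_x^\infty\sigma\,dy,\qquad M(x,t)=\int_x^\infty\rho\,dy,\qquad u=a+M-N .$$
For $n>0$ we define the front position $x_n(t)$ by $N(x_n(t),t)=n$.

### B. Statement of the results

Statements (a)–(c) hold for every localized seed.

**(a) Existence.** For every $D>0$, Eqs. (2.1) have a smooth solution for all $t>0$. If $\lambda'\ge a/D$, the numbers of electrons and ions to the left of $-5DLt-y$ tend to zero as $y\to\infty$, uniformly in $t$.

**(b) Front position.** If
$$v^*>5DL, \tag{2.2}$$
then for every $n>0$
$$x_n(t)=v^*t-\frac{3}{2\Lambda^*}\ln t+O(1)\qquad(t\to\infty). \tag{2.3}$$
The lower bound contained in (2.3) holds for every $D>0$.

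**(c) Front profile.** Suppose that $f(u)/u$ is nondecreasing and that
$$D\le\min\Big\{\frac{a^2}{25f_a},\ \frac{2f_a}{7L^2}\Big\}. \tag{2.4}$$
Let $(\sigma^*,\rho^*,u^*)$ be the front of velocity $v^*$ constructed in Section V A. There is a constant $x_\infty$, depending on the seed, such that with $X(t)=v^*t-r\ln t+x_\infty$
$$(\sigma,\rho,u)(X(t)+\eta,t)\to(\sigma^*,\rho^*,u^*)(\eta)$$
uniformly on every half-line $\eta\ge-K$. The error in the field is $O(t^{-\delta})$ for every $\delta<1/3$.

**(d) Positive fronts.** Let $F(E)=\int_0^Ef(|e|)\,de$. There is no physical uniformly translating PSF propagating into a field $E^+>0$ with a velocity $v_p$ in the interval
$$E^+\le v_p<2DF(E^+)/(E^+)^2. \tag{2.5}$$

For the Townsend function, (2.2) holds for $D\le0.3$, $a\ge1$ and for $D\le0.1$, $a\ge0.4$. Condition (2.4) holds for $D\le0.1$, $a\ge1$, because $a^2/f_a\ge e$ and $f_a\ge1/e$. At any fixed field, both conditions hold for small enough $D$. Condition (2.4) gives
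$$\mu\le a/5,\qquad 7\mu\le v\le 7a/5,\qquad L\le\ell\lambda\quad\text{with }\ell=0.535, \tag{2.6}$$
and hence implies (2.2).

We use the scalar maximum principle, interior parabolic estimates and the Harnack inequality in their textbook forms [15].

## III. A Comparison Principle for the Particle Numbers

### A. Closed inequalities

Integration of (2.1) gives
$$N_t+uN_x-DN_{xx}=R,\qquad M_t=R,\qquad R=\int_x^\infty\sigma f(|u|)\,dy. \tag{3.1}$$
At a point $y\ge x$ with $N(y)=n$, the field satisfies $a-n\le u\le a+M(x)-n$. Therefore
$$f\big((a-n)_+\big)\le f(|u|)\le f_a+L(M(x)-n)_++L(n-2a)_+ .$$
Since $\sigma\,dy=-dn$, we can integrate these bounds without knowing the density profile:
$$g_0(N)\le R\le G(N,M), \tag{3.2}$$
where
$$g_0(N)=\int_0^Nf\big((a-n)_+\big)\,dn,\qquad G=f_aN+L\Gamma,\qquad \Gamma(N,M)=\tfrac12M^2+\tfrac12(N-2a)_+^2 .$$

We call a pair of positive functions $\bar N,\bar M$, defined to the right of a continuous curve $x_b(t)$, a *barrier* if both diverge on that curve, $\bar N_x\le0$, and
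$$\bar M_t\ge G(\bar N,\bar M),\qquad \bar N_t+(a+\bar M-\bar N)\bar N_x-D\bar N_{xx}\ge G(\bar N,\bar M). \tag{3.3}$$
The derivatives $\bar N_{xx}$ and $\bar M_t$ may jump, provided both one-sided values obey (3.3).

*If $N\le\bar N$ and $M\le\bar M$ initially, this remains true as long as the solution exists.*

To prove this, fix a compact time interval. On it $N$ and $M$ are bounded and tend to zero uniformly as $x\to\infty$. Add $d(t)=\epsilon e^{Kt}$ to both $\bar N$ and $\bar M$. A first contact with either function would occur at a finite point to the right of $x_b$. There $R\le G(\bar N,\bar M)+Cd$, because $G$ is nondecreasing and locally Lipschitz.

If the contact is in $M$, then $\bar M_t+Kd\le R$, which is impossible for $K>C$. If it is in $N$, then $N-\bar N=d\ge M-\bar M$, so $u\le a+\bar M-\bar N$. We also have $N_x=\bar N_x\le0$ and $N_{xx}\le\bar N_{xx}$, so (3.1) and (3.3) again give $K\le C$. Letting $\epsilon\to0$ proves the claim.

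No information from behind $x_b(t)$ enters the resulting bound.

### B. Barriers built from a phase

Let $P(n)>0$ for $n>0$, with $P=\lambda n+O(n^2)$ at small $n$ and quadratic growth at large $n$. Define $H$ by
$$H'=-P(H),\qquad H(0^+)=\infty .$$
Then $H(\zeta)\ge ce^{-\lambda\zeta}$ for $\zeta>0$, and $H(\zeta)\le Ce^{-\lambda\zeta}$ for $\zeta\ge1$.

Let $\mathcal L=\partial_t+a\partial_x-D\partial_x^2-f_a$ be the operator of the leading edge. To a phase $\zeta(x,t)$ we associate
$$S=\frac{\mathcal Le^{-\lambda\zeta}}{\lambda e^{-\lambda\zeta}}=-\zeta_t-a\zeta_x-\mu\zeta_x^2+D\zeta_{xx}-\mu .$$
For $h=H(\zeta)$ the chain rule gives $h_t=-P\zeta_t$, $h_x=-P\zeta_x$ and
$$h_t+ah_x-Dh_{xx}=P\,\big[\mu+S-(DP'-\mu)\zeta_x^2\big]. \tag{3.4}$$
We shall use phases that resemble $x-vt$ in the sense that
$$|\zeta_x-1|\le\epsilon,\qquad|\zeta_t+v|\le\epsilon v/2. \tag{3.5}$$

*If $v>5DL$, there are $\epsilon>0$, a function $P$, and a function $m(n)$ comparable to $n$, such that $\bar N=H(\zeta)$, $\bar M=m(\bar N)$ satisfy (3.3) for every phase obeying (3.5) and $S\ge0$.*

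For the construction put $\nu=\mu/v<\frac12$ and $\hat n=(n-2a)_+$, and let
$$m_0(n)=\nu n+(\tfrac12-\nu)\hat n\le n/2,\qquad g=vm_0' .$$
Thus $g=\mu$ for $n<2a$, and $g=v/2=\mu+a/2$ for $n>2a$. Define $Q$ by $Q(0)=0$ and
$$DQ'=n-m_0-(g-\mu)\ge0 .$$
For $n\le2a$ we have $gDQ=v\nu(1-\nu)n^2/2\ge v\Gamma(n,m_0)$. For $n\ge2a$,
$$DQ\ge\frac{n^2}4-\frac{a\hat n}2=a^2+\frac{a\hat n}2+\frac{\hat n^2}4,\qquad \Gamma(n,m_0)\le\frac{a^2}2+\frac{a\hat n}2+\frac{5\hat n^2}8 .$$
In both ranges, therefore,
$$5gDQ\ge v\,\Gamma(n,m_0). \tag{3.6}$$

Set $\theta=(1-\epsilon)^2/(1+\epsilon)^2$, with $\epsilon$ so small that $\theta^2v\ge5DL(1+\epsilon)^2$. We take
$$P=\lambda n+\theta Q,\qquad m=(1+\epsilon)m_0 .$$
By (3.6), $G(n,m)\le f_an+\theta^2gQ$. The first inequality in (3.3) then follows from $\bar M_t\ge gP\ge f_an+\theta gQ$.

By (3.4), the left side of the second inequality is $P$ times
$$\mu+S+(n-m)\zeta_x-\theta DQ'\zeta_x^2\ \ge\ \mu+(1-\epsilon)^2(n-m_0-DQ')\ \ge\ \mu+\theta(g-\mu).$$
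The last expression is at least $\max(\mu,\theta g)$. The product is thus at least $f_an+\theta^2gQ$, as required.

### C. A rough bound for all $D$

After the reflection $x\to-x$, $u\to-u$, the left side of the seed becomes a problem of the same type with far field $u_\infty=-a$. Section III A applies to it, with $a$ replaced by $u_\infty$ in the drift and $(N-2a)_+$ replaced by $N$ in $\Gamma$.

For either sign $u_\infty=\pm a$, take
$$P=\lambda_1n+\frac{n^2}{4D},\qquad m=\frac n2,\qquad\zeta=x-v_1t-x_0 .$$
The left sides of (3.3) are $v_1P/2$ and $(v_1-u_\infty-D\lambda_1)P$, while $G\le f_an+5Ln^2/8$. We obtain a barrier if
$$v_1\ge\max\{5DL,\ 2f_a/\lambda_1,\ 2(u_\infty+D\lambda_1)\}. \tag{3.7}$$
It lies above the seed if $\lambda_1\le\lambda'$ and $x_0$ is large.

On the left side, $\lambda_1=a/D$ allows $v_1=5DL$, since $f_a\le La$. This is the bound in (a). The appendix uses these barriers to prove global existence, which we take for granted from now on.

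## IV. Position of the Negative Front

### A. Comparison functions for the leading edge

Let $s$ be $t$ plus a constant, and let $\xi$ be $x-vt$ plus a constant. In this subsection and the next two, $\eta=\xi+r\ln s$ and $y=\xi/s$. For $\eta>0$ define
$$A_\pm=e^{-\lambda\eta}\,\varphi_\pm(\eta)\exp\big[-s\Theta_\pm(y)\mp4s^{-1/4}\big],\qquad \varphi_\pm=\eta\pm\big[1-(1+\eta)^{-1/2}\big].$$
Here
$$\Theta_-=\frac{y^2}{4D},\qquad\Theta_+=\kappa\Big(\sqrt{y^2+y_0^2}-y_0\Big),\qquad y_0=2D\kappa,$$
with a small $\kappa>0$. Note that $|\Theta_+'|\le\kappa$ and $\Theta_+\le\Theta_-$.

For $A=e^{-\lambda\xi}z(\xi,t)$ one has $\mathcal LA=e^{-\lambda\xi}(z_t-Dz_{\xi\xi})$. Hence
$$\frac{\mathcal LA_\pm}{A_\pm}=\pm s^{-5/4}+\big(y\Theta'-\Theta-D\Theta'^2\big)+\frac{2D\Theta''-3}{2s}+\Big(2D\Theta'+\frac rs\Big)\frac{\varphi'}{\varphi}-D\frac{\varphi''}{\varphi}.$$
With $\omega=y_0/\sqrt{y^2+y_0^2}$ we have $2D\Theta_+'=\omega y$ and $2D\Theta_+''=\omega^3$, and the first parenthesis equals $D\kappa^2(1-\omega)^2$. The same formulas hold for $\Theta_-$ with $\omega=1$. Since $\xi\varphi'=\varphi+O(\ln s)$,
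$$\frac{\mathcal LA_\pm}{A_\pm}=\pm s^{-5/4}+D\kappa^2(1-\omega)^2+\frac{\omega^3+2\omega-3}{2s}+\frac{\pm\frac34D(1+\eta)^{-5/2}+O(s^{-1}\ln s)}{\varphi_\pm}.$$

The two terms containing $\omega$ vanish for $A_-$. For $A_+$ their sum is at least $-C/s^2$, because $\omega^3+2\omega-3\ge-5(1-\omega)$. By treating $\eta\le s^{1/3}$ and $\eta\ge s^{1/3}$ separately one also finds
$$s^{-5/4}\varphi_\pm+(1+\eta)^{-5/2}\ge cs^{-11/12}\gg s^{-1}\ln s .$$
Thus for $s\ge s_0$, with $s_0$ large,
$$\pm\mathcal LA_\pm\ge c\,(1+\eta)^{-5/2}A_\pm/\varphi_\pm. \tag{4.1}$$

### B. Upper bound

Assume (2.2). Take $s=t+s_0$ and $\xi=x-vt-x_0$, and define a phase on $\eta\ge K$ by $e^{-\lambda\zeta}=C_0A_+$. Then $S\ge0$ by (4.1), and
$$|\zeta_x-1|+|\zeta_t+v|\le C\,(\kappa+1/K+1/s_0).$$
So (3.5) holds if $\kappa\le\lambda'-\lambda$ is small and $K$ and $s_0$ are large.

At $\eta=K$, the function $A_+$ is bounded below uniformly in $s$. For large $C_0$ the curve $\zeta=0$ therefore stays in $\eta>K$, and Section III B gives a barrier.

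At $t=0$ both components of this barrier exceed $ce^{-(\lambda+\kappa)(x-x_0)}$, with $c$ independent of $x_0$. They lie above the seed once $x_0$ is large. Writing $\eta_0=x-vt+r\ln t$, we conclude that for $t\ge1$
$$N,\ M,\ |u-a|,\ \sigma\ \le\ C\eta_0e^{-\lambda\eta_0}\qquad(\eta_0\ge C). \tag{4.2}$$
The bound on $\sigma=-N_x$ follows from the interior gradient estimate for (3.1). At fixed $t$ the barrier also shows that $N=O(e^{-(\lambda+\kappa/2)x})$.

### C. Lower bound

Here $D$ is arbitrary. Since $M\ge0$, Eqs. (3.1) and (3.2) give the scalar inequality
$$N_t+(a-N)N_x-DN_{xx}\ge g_0(N)\ge f_aN-\tfrac12LN^2. \tag{4.3}$$
Take $s=t-1$ and $\xi=x-vt$. The quadratic terms obey
$$A_-|\partial_xA_-|+A_-^2\le C(1+\eta)^3e^{-\lambda\eta}A_-/\varphi_- .$$
By (4.1), $\epsilon_0A_-$ is therefore a subsolution of (4.3) on $\eta>0$, $s\ge s_0$, if $\epsilon_0$ is small. It vanishes at $\eta=0$.

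Up to $t_0=s_0+1$ the field is bounded, so $N_t\ge DN_{xx}+CN_x$. This gives $N(x,t_0)\ge c\exp(-C|x|-x^2/4Dt_0)$. The Gaussian in $A_-$ is narrower, because $s_0<t_0$. Hence $N\ge\epsilon_0A_-$ at time $t_0$ for small $\epsilon_0$, and by comparison at all later times. In particular, for large $t$,
$$N\ge c\,\eta_0e^{-\lambda\eta_0}\qquad(1\le\eta_0\le\sqrt t\,). \tag{4.4}$$

It follows that $N(x,t)\ge n_0>0$ for $x\le x_1=vt-r\ln t$. To reach a level $n>n_0$, let $Y'=g_0(Y)$ with $Y(0)=n_0$, and define $\tau_1$ by $Y(\tau_1)=2n$. Since $g_0$ is concave,
$$Y(\tau)\big[1-e^{x-x_1+(D+2n)\tau}\big]$$
is a subsolution of the first inequality in (4.3) where it is positive, for $0\le\tau\le\tau_1$. Comparison with $N(x,t+\tau)$ gives $x_n(t+\tau_1)\ge x_1-C$, with $\tau_1$ and $C$ independent of $t$. Together with (4.2), this proves (b).

### D. The amplitude of the leading edge

Assume (2.2) again, and put $\xi=x-vt$ and $z=e^{\lambda\xi}N$. Then
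$$z_t-Dz_{\xi\xi}=e^{\lambda\xi}\big[(u-a)\sigma+R-f_aN\big].$$
We have $|R-f_aN|\le LN\max(N,M)$. By (4.2), for $\xi\ge0$ and $t\ge t_0$ large, the source is $O(t^{-5/2}e^{-\lambda\xi/2})$ and the boundary value is $z(0,t)=O(t^{-3/2}\ln t)$. The initial value $z(\xi,t_0)$ decays exponentially.

The Dirichlet heat kernel of the half-line satisfies
$$\frac{e^{-(\xi-y)^2/4D\tau}}{\sqrt{4\pi D\tau}}\big(1-e^{-\xi y/D\tau}\big)=\frac{\xi y}{\sqrt{4\pi}\,(D\tau)^{3/2}}\Big[1+O\Big(\frac{\xi^2+y^2}{\tau}\Big)\Big]$$
uniformly in all positive arguments. The boundary kernel is $D$ times the $y$ derivative of this kernel at $y=0$, and has the corresponding expansion.

We insert these expansions into Duhamel's formula. For data at times $t'\le t/2$ we use $(t-t')^{-3/2}=t^{-3/2}[1+O(t'/t)]$. Their contribution to $t^{3/2}z$ is
$$\gamma\xi+O\big(\xi^3/t+\xi t^{-1/2}\ln t\big).$$
The constant $\gamma$ collects the first moment of the initial value and the convergent time integrals of the boundary value and of the first moment of the source. By the maximum principle, the data at times $t'\ge t/2$ contribute $O(\ln t)$. Thus
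$$t^{3/2}z=\gamma\xi+O(\ln t+\xi^3/t)\qquad(0\le\xi\le2\sqrt t\,).$$
Evaluating (4.4) at $\xi=t^{1/3}$ shows that $\gamma>0$.

We set $x_\infty=\lambda^{-1}\ln\gamma$, and from now on $\eta=x-X(t)$. Then
$$e^{\lambda\eta}N=\eta+O(\ln t+\eta^3/t)\qquad(\eta\ge t^{1/3}). \tag{4.5}$$
For $\eta\ge\sqrt t$ this follows directly from (4.2).

## V. Uniformly Translating Fronts

### A. The negative front with velocity $v^*$

We make the phase space argument of [1] rigorous at $v=v^*$, for any $D>0$. With $j=\sigma-\rho$, the front equations are
$$u'=j,\qquad D\sigma'=u\sigma-vj,\qquad v\rho'=-\sigma f(u). \tag{5.1}$$
They imply
$$D\sigma''+(v-u)\sigma'+(f-j)\sigma=0. \tag{5.2}$$
Each screened state $\sigma=\rho=\sigma^->0$, $u=0$ has exactly one positive eigenvalue. We follow the branch of its unstable manifold with $u,j>0$, which depends continuously on $\sigma^-$, for as long as $u\le a$.

Along this branch, $j>0$ and $k\equiv-\sigma'/\sigma<\lambda$. Indeed, at $j=0$ we would have $j'=\sigma(u/D+f/v)>0$. At $k=\lambda$, Eq. (5.2) would give $Dk'=f-f_a-\lambda(a-u)-j<0$. In particular $\sigma$ stays positive.

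From $vj=(u+Dk)\sigma<(u+\mu)\sigma$ we obtain
$$\mu\sigma/v<\rho<\sigma .$$
Since $\rho$ is nonincreasing, the trajectory is bounded. The same inequality shows that $\rho-I(u)$ is nonincreasing, where $I(u)=\int_u^af(e)\,de/(e+\mu)$.

Suppose that $u$ never reaches $a$. The identity $vu=\int_{-\infty}^\xi u\sigma+D(\sigma^--\sigma)$ shows that $\sigma$ is integrable at $+\infty$. Hence $\rho\to0$, $\sigma\to0$, and $D\sigma^-\le va$.

Now consider two sets of values of $\sigma^-$.

- In the first, $u$ reaches $a$ at finite $\xi$. This set is open because $j>0$, and it contains all $\sigma^->va/D$.
- In the second, $\rho<I(u)$ at some point with $u<a$. This set is open and contains all $\sigma^-<I(0)$. It also contains every value for which $u$ has a limit below $a$.

The two sets are disjoint, because $\rho>0=I(a)$. Some $\sigma^->0$ therefore belongs to neither, and its trajectory tends to $\sigma=\rho=0$, $u=a$. This is the front $(\sigma^*,\rho^*,u^*)$. We write $N^*,M^*,R^*$ for the associated integrals, and $w=a-u^*>0$.

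### B. Properties of the profile

Since $v\rho'\le-\rho f$, the functions $\rho^*$, $\sigma^*$ and $w$ decay exponentially. For $y=e^{\lambda\xi}\sigma^*$, Eq. (5.2) reads
$$Z'=\big[\lambda w+f_a-f(u^*)\big]y,\qquad Z=Dy'+wy .$$
Thus $Z$ increases from $Z(-\infty)=0$. For $\xi>0$ we have $y\le y(0)+\xi Z/D$, so by Gronwall's inequality $Z$ converges exponentially to a positive limit. After a translation,
$$N^*=(\xi+O(1))e^{-\lambda\xi}\quad(\xi\to\infty),\qquad \rho^*\le\sigma^*\le C(1+\xi_+)e^{-\lambda\xi}. \tag{5.3}$$

The bound $k<\lambda$ and the identity $vw=\int_\xi^\infty u^*\sigma^*+D\sigma^*$ give
$$\sigma^*\le\lambda N^*,\qquad u^*N^*\le vw. \tag{5.4}$$

Now let $\alpha(u)=f(u)/u$ be nondecreasing. Integrating $-v\rho'=\alpha\,(vu'+D\sigma')$ by parts gives $\rho^*\le\int_{u^*}^a\alpha\le\alpha(a)w$, which at $\xi=-\infty$ is the bound of [5]. At a maximum of $\sigma^*$, Eq. (5.2) gives $j\le f(u^*)\le\alpha(a)u^*$. Adding the two bounds, we find that everywhere
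$$\sigma^*\le\alpha(a)\,a=\lambda\mu. \tag{5.5}$$

### C. Positive fronts at large diffusion

In the orientation of [1], a PSF of velocity $v_p>0$ satisfies
$$E'=q=\rho-\sigma,\qquad D\sigma'=v_pq-\sigma E,\qquad v_p\rho'=-\sigma f(|E|).$$
It connects a screened state with $\sigma^->0$ at $-\infty$ to the state $\sigma=\rho=0$, $E=E^+>0$. A physical front has $\sigma>0$ and $\rho\ge0$. Differentiation gives
$$\frac{d}{d\xi}\Big[\frac{Dq^2}{2\sigma}+\frac D{v_p}F(E)-\frac{E^2}2\Big]=\frac{q^2}{2\sigma}\Big(E-v_p-v_p\frac\rho\sigma\Big).$$
The bracket vanishes at $-\infty$. If $v_p\ge E^+$, it is nonincreasing up to the first point, finite or infinite, where $E=E^+$. Hence $DF(E^+)/v_p\le(E^+)^2/2$, which proves (d).

The linear marginal stability velocity of a PSF is $2\sqrt{Df(E^+)}-E^+$. If $f(E^+)>0$, it lies in the forbidden interval (2.5) for all large $D$. For the Townsend function at $E^+=1$ we have $F(1)=0.1096\ldots$, and this happens for all $D\ge21$. There is no conflict with the simulations of [1], which had $D\le3$.

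Slower fronts are unphysical because their leading edge oscillates [1]. At large $D$ the velocity of any PSF therefore grows at least linearly in $D$.

## VI. Selection of the Asymptotic Front

We now assume the hypotheses of (c) and construct a diverging barrier for the distance between the solution and the front.

### A. Equations for the difference

Starred functions are evaluated at $\eta=x-X(t)$. Let $\Delta N=N-N^*$, and define $\Delta M$ and $\Delta R$ likewise. Since $X'=v-r/t$,
$$\Delta N_t+u^*\Delta N_x-D\Delta N_{xx}=\sigma(\Delta M-\Delta N)+\Delta R+\frac rt\sigma^*,\qquad \Delta M_t=\Delta R+\frac rt\rho^*. \tag{6.1}$$

We take
$$P(h)=\lambda hJ,\qquad J=1+\frac{bh}\mu,\qquad b=0.27,\qquad h=H(\zeta)=\frac{\mu/b}{e^{\lambda\zeta}-1},$$
with a phase obeying (3.5). Our aim is to preserve
$$|\Delta N|<h,\qquad|\Delta M|<h/4\qquad(\zeta>0). \tag{6.2}$$

Suppose that the weak forms of these inequalities hold at some time. With $f^*=f(u^*)$, an integration by parts gives
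$$\Delta R=f^*\Delta N+\int_x^\infty f^*_y\,\Delta N\,dy+\int_x^\infty\sigma\,[f(|u|)-f^*]\,dy .$$
Since $f^*$ increases to $f_a$ and $h$ decreases, the first two terms together have modulus at most $f_ah$. The third has modulus at most $L\int_x^\infty\sigma\,(|\Delta N|+h/4)\,dy$. Inserting $\sigma=\sigma^*-\Delta N_y$ and integrating by parts, we bound this last integral by
$$\tfrac54h\Sigma+\tfrac12\Delta N|\Delta N|+\tfrac14h\Delta N+\tfrac18h^2,\qquad \Sigma=\frac1{h(x)}\int_x^\infty\sigma^*h\,dy .$$
Consequently
$$\frac{|\Delta R|}{\lambda h}\le\mu+\ell\big(\tfrac54\Sigma+\beta h\big). \tag{6.3}$$
Here $\beta=7/8$ is always allowed, and $\beta=-5/8$ is allowed at a point where $\Delta N=-h$.

For $y\ge x$ we have $h(y)\le h(x)e^{-(1-\epsilon)\lambda(y-x)}$. By (5.5), this gives $(1-\epsilon)\Sigma\le\mu$. By (5.4), $N^*(y)\ge N^*(x)e^{-\lambda(y-x)}$, so an integration by parts also gives $\Sigma\le N^*/(2-\epsilon)$. Next, writing $a=u^*+w$ and using (5.4),
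$$a\min(\mu,N^*/2)\le(v/2+\mu)w,\qquad a\min(\mu,N^*)\le(v+\mu)w .$$
With (2.6), these estimates yield
$$(1-\epsilon)\Sigma\le\min(\mu,\,0.9\,w),\qquad\sigma^*/\lambda\le1.6\,w. \tag{6.4}$$

### B. Conditions at a first contact

We display the numerical coefficients for $\epsilon=0$. Each comparison has a strict margin, so the conclusions (6.5) and (6.6) hold for a fixed small $\epsilon>0$.

*Contact in $M$.* Here (6.1) requires $h_t/4\le|\Delta R|+r\rho^*/t$. After division by $\lambda h$, the left side is $vJ/4\ge1.75\mu+0.4725h$. By (6.3) and (6.4), the term $|\Delta R|$ contributes at most $1.67\mu+0.469h$. A contact therefore requires
$$\frac{r\sigma^*}{\lambda ht}\ge\frac\mu{20}. \tag{6.5}$$

*Contact in $N$.* If $\Delta N=\pm h$, then $\pm(\Delta M-\Delta N)\le-3h/4$. Equations (3.4), (6.1) and (6.3) give
$$J\big(S+w\zeta_x-2bh\zeta_x^2\big)+bh+\frac{3\sigma}{4\lambda}-\ell\big(\tfrac54\Sigma+\beta h\big)\le\frac{r\sigma^*}{\lambda ht}.$$
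By (6.4), $\frac54\ell\Sigma\le0.61w$.

At $\Delta N=h$ we have $\sigma=\sigma^*+P\zeta_x\ge\lambda hJ\zeta_x$. The term in $\sigma$ and the terms explicitly proportional to $h$ then sum to at least $(0.21J-0.199)h>0$. The left side is at least $J(S+0.39w)$.

At $\Delta N=-h$ we have $\sigma=\sigma^*-P\zeta_x\ge0$, so $Jh\le1.6w$. The terms explicitly proportional to $h$ sum to
$$-2b(J-1)h+(\tfrac58\ell-b)h\ge-0.87(J-1)w .$$
The left side is at least $J(S+0.13w)$.

Since $J\ge1$, either type of contact requires
$$S+\frac w{10}\le\frac{r\sigma^*}{\lambda ht}. \tag{6.6}$$

### C. A receding barrier

Fix $0<\delta<1/3$ and $p\in(3\delta,1)$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ for $\eta\le0$ and $\chi=\eta^p$ for $\eta\ge1$. Put $\psi=1+\kappa_1\chi$. Since $w\ge w(1)>0$ for $\eta\le1$, a small $\kappa_1>0$ ensures
$$\lambda w\psi/10-D\psi''\ge c\,(1+\eta_+)^{p-2}. \tag{6.7}$$
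For $t\ge T$ we define the phase by
$$e^{-\lambda\zeta}=C_*e^{-\lambda\eta}B,\qquad B=t^{-\delta}\psi(\eta)+\eta_+^3/t,\qquad C_*\ge1 .$$
We have $0\le B_\eta/B\le C\kappa_1+3t^{-(1-\delta)/3}$ and $|B_t|\le B/t$. Hence (3.5) holds for small $\kappa_1$ and large $T$.

By (5.3) and $h\ge(\mu/b)e^{-\lambda\zeta}$,
$$\frac{r\sigma^*}{\lambda ht}\le\frac{C(1+\eta_+)}{tB}, \tag{6.8}$$
with $C$ independent of $C_*$. The right side tends to zero uniformly as $t\to\infty$, which excludes (6.5) for large $T$.

Furthermore $\lambda BS=B_t+(r/t)(B_\eta-\lambda B)-DB_{\eta\eta}$. For $\eta\le t^{1/3}$, Eq. (6.7) then gives
$$\lambda B\Big(S+\frac w{10}\Big)\ge c\,t^{-\delta}(1+\eta_+)^{p-2}-\frac{C(1+\eta_+)}t .$$
In this range the first term exceeds $(1+\eta_+)/t$ by a factor of at least $ct^{p/3-\delta}$. In view of (6.8), this excludes (6.6) for $\eta\le t^{1/3}$ and large $T$.

The time $T$ has been chosen independently of $C_*$, which we now fix. For $\eta\ge t^{1/3}$, Eqs. (4.5) and (5.3) give
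$$|\Delta N|\le Ce^{-\lambda\eta}(\ln t+\eta^3/t)\le Ce^{-\lambda\eta}B .$$
A large $C_*$ thus excludes contact in $N$ there as well. It also ensures (6.2) at $t=T$, when both differences are $O((1+\eta_+)e^{-\lambda\eta})$ on the whole line.

On any compact time interval, (6.2) holds near $\zeta=0$ because $h$ diverges, and at large $\eta$ by (4.2) and (5.3). A failure of (6.2) would therefore produce a first contact at a finite point. We have excluded every such contact, so (6.2) holds for all $t\ge T$.

For any $K$, the half-line $\eta\ge-K$ eventually lies in $\zeta>0$, and $h=O(t^{-\delta})$ on it. Since $u-u^*=\Delta M-\Delta N$, the field converges at the stated rate.

On these half-lines (3.1) has bounded coefficients and a bounded source, so $N_x$ is uniformly Hölder continuous. Interpolation then gives $\sigma\to\sigma^*$ uniformly. Finally,
$$\rho(x,t)=\rho(x,T)+\int_0^{t-T}(\sigma f)(x,t-\tau)\,d\tau .$$
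At $x=X(t)+\eta$ the first term tends to zero. The integrand tends to $(\sigma^*f^*)(\eta+v\tau)$ and is bounded by $Ce^{-c\tau}$, by (4.2) and the bounds just obtained. Dominated convergence and (5.1) give $\rho\to\rho^*$. This completes the proof of (c).

## VII. Conclusions and Outlook

For the Townsend model with $D\le0.3$ and $|E^+|\ge1$, the velocity and the logarithmic delay of the negative front follow from the streamer equations for every localized seed. Under (2.4) the profile does too, including the ionization level $\sigma^-$ at its rear end. These are the data that an interface description of streamers takes from the planar problem.

The conjecture of [1] is not settled in full. Three questions remain open.

*(i)* For $v^*\le5DL$, that is, for weak fields or strong diffusion, we have only the lower bound in (2.3) and the rough upper bound (3.7). In the range where (2.2) holds and (2.4) fails, we have the position but not the profile. We do not claim that either condition is sharp.

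*(ii)* Convergence holds up to any fixed distance behind the front. It does not describe the slow evolution of the plasma near the original seed.

*(iii)* We have not proved selection of positive fronts. Result (d) shows that at large $D$ they cannot approach a uniformly translating front with the linear marginal stability velocity. What they approach instead is unknown.

## Appendix: Absence of Blow-up

Duhamel's formula for $\sigma$ and the time integral for $\rho$, with $u=a+M-N$, define a contraction for short times in the space of integrable, bounded, uniformly continuous functions. The resulting solution is smooth, with $\sigma>0$ and $\rho\ge0$ for $t>0$. It can be continued as long as $u$ is bounded, since $\sigma$ then solves a linear equation with bounded coefficients. By neutrality $|u|\le a+\int\sigma$, so it suffices to bound $\int\sigma$.

Suppose that the maximal time $T_*$ is finite. By Section III C there is a $Y$ such that the field and the particle numbers in $|x|\ge Y-1$ stay bounded up to $T_*$.

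Interior estimates for (3.1) and its reflection bound $\sigma$ in a Hölder norm near $x=\pm Y$, and hence also $\rho$ and $u$. Schauder estimates for the electron equation then bound $\sigma_x$ and $\sigma_t$ at $\pm Y$ for $T_*/2\le t<T_*$. The Harnack inequality bounds $\sigma$ from below there.

For the interior region put
$$\vartheta=\ln\sigma,\qquad W=D\vartheta_x,\qquad V=u-W,$$
so that $u_t=-\sigma V$ and $\vartheta_t=f-V_x-VW/D$. Consider the density
$$\mathcal E=\tfrac12(V^2+W^2)+D\big[\rho\ln(\rho/\sigma)-\rho+\sigma\big],$$
in which the square bracket is nonnegative and $0\ln0=0$. Using $W_t=D\vartheta_{xt}$ and $V_x+W_x=\sigma-\rho$, we find
$$\mathcal E_t=\big[D(W-V)\vartheta_t\big]_x+2DV_x\vartheta_t-\sigma V^2+D\sigma f\ln(\rho/\sigma).$$
The two middle terms equal
$$2DfV_x-2DV_x^2-\rho V^2+\big(\tfrac23V^3-uV^2\big)_x .$$
The last term is at most $Df\,(\rho-\sigma)=-DF(u)_x$. Moreover
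$$2DfV_x-2DV_x^2\le\tfrac12Df^2\le\tfrac12DL^2u^2\le2DL^2\mathcal E .$$
Altogether
$$\mathcal E_t\le\Big[D(W-V)\vartheta_t+\tfrac23V^3-uV^2-DF(u)\Big]_x+2DL^2\mathcal E .$$

The flux in brackets is bounded at $x=\pm Y$. By Gronwall's inequality, $\int_{-Y}^Y\mathcal E\,dx$ stays bounded on $[T_*/2,T_*)$. This bounds $\vartheta_x$ in $L^2(-Y,Y)$, and therefore $\sigma$ on $[-Y,Y]$. Thus $\int\sigma$ is bounded, which contradicts the maximality of $T_*$ and completes the proof of (a).
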